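\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Normalizers of operator algebras and hyperreflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katavolos and Todorov showed that the normalizers between reflexive algebras $\A$ and $\B$ are the operators $T$ with $T(\Lat\A)=(\Lat\B)T$, and that they form a union of reflexive linear spaces. We prove that for all von Neumann algebras, and for all CSL algebras, this theorem is stable, with absolute constants and optimal exponents. The distance from an operator $T$ to the normalizers between two von Neumann algebras is equivalent to the Hausdorff distance between $T(\Lat\A)$ and $(\Lat\B)T$. An operator which normalizes up to $\delta$ is within $C\sqrt\delta$ of a normalizer. A bounded absolutely convex set within $\eps$ of the normalizers is within $C\eps$ of a single reflexive space of normalizers. The same holds for CSL algebras once their diagonals are taken into account. Finite dimensional examples rule out such distance estimates for semi-normalizers and for general reflexive algebras.
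\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The subject of this paper is the distance from an operator to the set of normalizers between two operator algebras.

Let $\A\subseteq B(H_1)$ and $\B\subseteq B(H_2)$ be unital reflexive algebras. An operator $T\in B(H_1,H_2)$ is a \emph{semi-normalizer} if $T^*\B T\subseteq\A$, and a \emph{normalizer} if also $T\A T^*\subseteq\B$. The sets of such operators are denoted by $SN(\B,\A)$ and $N(\B,\A)$. Katavolos and Todorov \cite[Theorem 5.2, Corollary 5.3]{kt} described them in terms of invariant projections; in particular, $T$ is a normalizer exactly when $T(\Lat\A)=(\Lat\B)T$. This exhibits $N(\B,\A)$ as a union of reflexive \emph{normalizing spaces}, or ternary rings of operators, that is, linear spaces $\U$ with $\U\U^*\U\subseteq\U$. Eleftherakis \cite{ele} later developed such spaces into a Morita theory for non-selfadjoint algebras.

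Since Arveson's distance formula \cite{arv2} it has been customary to ask whether a description by invariant projections comes with a distance estimate. We answer this question for the nonlinear set $N(\B,\A)$. There are two natural measures of the failure of $T$ to be a normalizer. Let $\alpha(T)$ be the Hausdorff distance, in the operator norm, between the sets
\[
\{TL:L\in\Lat\A\}\quad\text{and}\quad\{MT:M\in\Lat\B\},
\]
and let $\delta(T)$ be the least number such that
\[
\dist(T^*BT,\A)\le\delta(T)\|B\|,\qquad \dist(TAT^*,\B)\le\delta(T)\|A\|
\]
for all $A\in\A$ and $B\in\B$. We show that there is an absolute constant $C$ such that, for all von Neumann algebras $\A,\B$ and all operators $T$,
\begin{gather}
\alpha(T)\le\dist(T,N(\B,\A))\le C\alpha(T),\label{I}\\
\dist(T,N(\B,\A))\le C\delta(T)^{1/2}\label{II}
\end{gather}
(Theorems \ref{main} and \ref{root}). The exponent in \eqref{II} is optimal. The local linear structure is stable as well: for every bounded absolutely convex set $\V$ of operators there is \emph{one} reflexive normalizing space $\U\subseteq N(\B,\A)$ with
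\begin{equation}\label{III}
\sup_{T\in\V}\dist(T,\U)\le C\sup_{T\in\V}\dist(T,N(\B,\A))
\end{equation}
(Theorem \ref{convex}). All three statements hold for CSL algebras too, provided $\alpha$ and $\delta$ are measured for the diagonals as well as for the algebras (Theorems \ref{csl} and \ref{convex}). This proviso is necessary even for nest algebras. For these two classes, the description of normalizers in \cite{kt} is the case of zero error. In Section 6 we show that \eqref{I} and \eqref{II} extend neither to semi-normalizers nor to all reflexive algebras, at any rate of convergence.

The closest earlier results concern unitary operators. For unitary $T$, the question whether a small $\delta(T)$ forces $T$ to be near a normalizer is the perturbation problem of Kadison and Kastler \cite{kk}. Christensen \cite{chr} obtained a linear estimate for injective algebras, and strongly stable non-injective factors were found in \cite{cam}. The general case was recently settled by OpenAI \cite{o1}, in a theorem stated without a rate. We use that theorem for von Neumann algebras, and show along the way that it holds with a linear rate (Theorem \ref{lin}). Some input of this strength is unavoidable, since \eqref{II} for $T=I$ implies it. Our results on CSL algebras are independent of it. In other settings, the trace $2$-norm distance from a unitary to the normalizer of a masa in a II$_1$ factor was estimated in \cite{ss,pss}, and operators which almost preserve disjointness in Banach lattices were studied in \cite{ot}.

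A general operator has singular values on many scales, and the absolute value is not operator Lipschitz, so polar decomposition does not reduce \eqref{I} to the unitary case. Instead we first make $T$ intertwine the centres exactly, by a rounding argument. On each central summand we then read off an isomorphism of the commutants from the largest scale of $T$ alone, and show that it serves for all scales at once.

\bigskip

Hilbert spaces are complex and need not be separable, and all algebras contain the identity operator. A \textbf{CSL algebra} is a reflexive algebra whose invariant projections commute. The diagonal of $\A$ is $\A_d=\A\cap\A^*=(\Lat\A)'$, and $\alpha_d,\delta_d$ denote $\alpha,\delta$ computed for the pair $\A_d,\B_d$. We write $x\lesssim y$, or $x=O(y)$, if $x\le Cy$ for an absolute constant $C$.

We use standard facts on von Neumann algebras \cite{sak}. In particular, if $p$ is a projection with central support $z$ in a von Neumann algebra $\A$, then the commutant of $p\A p$ on $pH_1$ is $\A'p$, and
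\begin{equation}\label{ind}
\|xp\|=\|xz\|\qquad(x\in\A').
\end{equation}
If an abelian von Neumann algebra $\Z$ commutes with $XX^*$, then $\|(\vee F_i)X\|=\sup\|F_iX\|$ for any projections $F_i\in\Z$. Hence for $r>0$ there is a largest projection $G\in\Z$ with $\|GX\|\le r$. We denote it by $G_r(X)$; the algebra $\Z$ will be clear from the context.

Part (i) of the next lemma is \cite[Theorem 5.2]{kt}.

\begin{lemma}\label{basic}
\textbf{(i)} $T\in SN(\B,\A)$ if and only if for each $L\in\Lat\A$ there is $M\in\Lat\B$ with $TL=MT$.

\textbf{(ii)} For any projections $L$ and $M$,
\[
\|TL-MT\|=\max\{\|M^\perp TL\|,\|MTL^\perp\|\}\le\|T\|.
\]
Hence $|\alpha(T)-\alpha(S)|\le\|T-S\|$ and $\max\{\alpha(T),\alpha_d(T)\}\le\dist(T,N(\B,\A))$.

\textbf{(iii)} Let $\A,\B$ be von Neumann algebras and $\alpha(T)<\eps$. For each positive contraction $x\in\A'$ there is a positive contraction $y\in\B'$ with $\|Tx-yT\|\le\eps$, and for each such $y$ there is such an $x$.
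\end{lemma}

\begin{proof}
For (ii), write $TL-MT=M^\perp TL-MTL^\perp$, and use (i) and the inclusion $N(\B,\A)\subseteq N(\B_d,\A_d)$. For (iii), write a positive contraction as $\sum_{k\ge1}2^{-k}L_k$ with spectral projections $L_k$ and treat each term separately.
\end{proof}

\section{Close von Neumann algebras}

Let $d(\M,\N)$ be the Hausdorff distance between the unit balls of $\M$ and $\N$. We need the following single instance of the main theorem of \cite{o1}.

\begin{theorem}[\cite{o1}]\label{okk}
There is an absolute constant $\gamma_0>0$ such that, whenever $\M$ and $\N$ are von Neumann algebras on the same Hilbert space and $d(\M,\N)<\gamma_0$, there is a unitary $u$ with $u\M u^*=\N$ and $\|u-I\|<1/200$.
\end{theorem}

This statement improves itself. Note that, by its power series, the logarithm is $2$-Lipschitz on the set of operators $X$ with $\|X-I\|\le1/2$. The next lemma is well known.

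\begin{lemma}\label{log}
Let $v$ be a unitary with $v\M v^*=\M$ and $\|v-I\|<1/2$, and let $k=-i\log v$. Then $[k,\M]\subseteq\M$, and so $e^{itk}\M e^{-itk}=\M$ for all real $t$.
\end{lemma}

\begin{proof}
We have $\Ad v=\exp(i\ad k)$, $\|\ad k\|<\pi$ and $\|\Ad v-\mathrm{id}\|<1$. Thus $i\ad k=\log\Ad v$ is a convergent power series in $\Ad v-\mathrm{id}$.
\end{proof}

\begin{theorem}\label{lin}
If $\gamma=d(\M,\N)<\gamma_0$, there is a unitary $u$ with $u\M u^*=\N$ and $\|u-I\|\le\gamma/(10\gamma_0)$.
\end{theorem}

\begin{proof}
We may assume that $\gamma>0$. Theorem \ref{okk} gives $u=e^{ih}$ with $u\M u^*=\N$, $h=h^*$ and $\eta=\|h\|\le1/10$. It suffices to show that $\eta$ can be halved as long as $\eta>\gamma/(10\gamma_0)$.

Let $n=\lfloor1/(10\eta)\rfloor$, so that $1/20\le n\eta\le1/10$. By the triangle inequality, $d(u^n\M u^{-n},\M)\le n\gamma<\gamma_0$. Hence there is a unitary $w$ with $\|w-I\|<1/200$ such that $v=w^*u^n$ satisfies $v\M v^*=\M$. Put $k=-i\log v$; then $\|k-nh\|\le1/100$. By Lemma \ref{log}, the unitary $u_1=ue^{-ik/n}$ also carries $\M$ onto $\N$, and
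\[
\|u_1-I\|\le\|h-k/n\|\le\frac1{100n}\le\frac\eta5 .
\]
Thus $\|\log u_1\|\le2\eta/5$.
\end{proof}

The following result is proved in \cite{o2}, and the fact that stability implies such estimates goes back to \cite{cam}. We deduce it here so that Theorem \ref{okk} remains the only recent result on which we depend.

\begin{corollary}\label{hyp}
For every von Neumann algebra $\M$ and every operator $X$ on its space, $\dist(X,\M')\lesssim\sup\{\|[X,L]\|:L\in\M\text{ a projection}\}$.
\end{corollary}

\begin{proof}
Call the supremum $\beta$. We may assume that $X=X^*$. Since $\|[X,x]\|\le4\beta\|x\|$ on $\M$, we have $d(e^{itX}\M e^{-itX},\M)\le4t\beta$ for $t>0$. For small $t$, Theorem \ref{lin} gives a unitary $v$ with $v\M v^*=\M$ and $\|v-e^{itX}\|\lesssim t\beta$. Then $k=-it^{-1}\log v$ satisfies $\|k-X\|\lesssim\beta$, and by Lemma \ref{log}, $\ad k$ is a derivation of $\M$ of norm $O(\beta)$. By the Kadison--Sakai theorem \cite[Theorem 4.1.6]{sak}, it is implemented by some $a\in\M$ whose norm does not exceed that of the derivation. Now $k-a\in\M'$ is within $O(\beta)$ of $X$.
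\end{proof}

For von Neumann algebras $\A,\B$ and $L\in\Lat\A$, $M\in\Lat\B$, $B\in\B$, we have
\begin{equation}\label{comm}
[T^*BT,L]=T^*B(TL-MT)-(TL-MT)^*BT .
\end{equation}
Corollary \ref{hyp} and symmetry therefore give
\begin{equation}\label{square}
\dist(T^*T,\A)+\dist(TT^*,\B)\lesssim\|T\|\alpha(T).
\end{equation}

\begin{proposition}\label{corner}
There is an absolute constant $\eps_0>0$ with the following property. Let $\A,\B$ be von Neumann algebras, $p\in\A$ a projection and $0<\eps\le\eps_0$. Suppose that $V=Vp$, $\|V^*V-p\|\le\eps$ and $\min\{\alpha(V),\delta(V)\}\le\eps$. Then there is $W\in N(\B,\A)$ with $W^*W=p$ and $\|V-W\|\lesssim\eps$.
\end{proposition}

\begin{proof}
The polar part $V_1$ of $V$ has initial projection $p$, and $\|V-V_1\|\le\eps$. By \eqref{square} or by the definition of $\delta$, the projection $V_1V_1^*$ is within $O(\eps)$ of a selfadjoint element of $\B$, hence of a projection $q\in\B$. These two projections are conjugate by a unitary within $O(\eps)$ of $I$. So there is $U$ with $U^*U=p$, $UU^*=q$ and $\|U-V\|\lesssim\eps$, and either $\delta(U)\lesssim\eps$ or $\alpha(U)\lesssim\eps$.

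Consider the algebras $\M=U\A U^*$ and $\N=q\B q$ on $qH_2$. If $\delta(U)\lesssim\eps$, each contraction in either of them is within $O(\eps)$ of the other, so $d(\M,\N)\lesssim\eps$. If $\alpha(U)\lesssim\eps$, the same is true of $\M'=U\A'U^*$ and $\N'=\B'q$, by Lemma \ref{basic}(iii) and the identity $UxU^*-yq=(Ux-yU)U^*$. In either case Theorem \ref{lin} gives a unitary $u$ on $qH_2$, within $O(\eps)$ of the identity, with $u\M u^*=\N$. Take $W=uU$.
\end{proof}

\section{Normalizers of CSL algebras}

Nothing from Section 2 is used in this section. By a \emph{partition} we mean a finite family of orthogonal projections with sum $I$. We begin by rounding weights to projections, at a cost independent of the size of the partition.

\begin{lemma}\label{round}
Let $\{E_i\}$ be a partition on $H_1$, and let $D_i$ be commuting selfadjoint operators on $H_2$ with $\sum D_i^2\le I$. Then the projections $F_i=\chi_{(3/4,1]}(D_i)$ are mutually orthogonal and, for every $T$,
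\[
\Big\|T-\sum F_iTE_i\Big\|\le5\Big\|T-\sum D_iTE_i\Big\|.
\]
\end{lemma}

\begin{proof}
Orthogonality holds because $2(3/4)^2>1$. Put $g(t)=t/(1-t)$ for $t\le3/4$ and $g(t)=-1$ otherwise. Then $|g(t)|\le4|t|$ and $F_i^\perp=(I+g(D_i))(I-D_i)$. With $R=T-\sum D_iTE_i$ we have $RE_i=(I-D_i)TE_i$, and so
\[
T-\sum F_iTE_i=R+\sum g(D_i)RE_i .
\]
The last sum is the product of the row $(g(D_i))$, of norm at most $4$, and the column $(RE_i)$, of norm at most $\|R\|$.
\end{proof}

The next proof decodes a function of random signs from its Fourier coefficients, an idea familiar from dictatorship tests \cite{has}.

\begin{proposition}\label{abelian}
Let $\Z_i\subseteq B(H_i)$, $i=1,2$, be abelian von Neumann algebras. Suppose that for each selfadjoint unitary $s\in\Z_1$ there is a selfadjoint contraction $t(s)\in\Z_2$ with $\|Ts-t(s)T\|\le\eps$.

\textbf{(i)} There is $S\in SN(\Z_2',\Z_1')$ with $\|T-S\|\le50\eps$ and
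\begin{equation}\label{mono}
\|Sx-yS\|\le\|Tx-yT\|\qquad(x\in\Z_1',\ y\in\Z_2').
\end{equation}

\textbf{(ii)} If $T^*$ also satisfies the hypothesis, with $\Z_1$ and $\Z_2$ interchanged, there is $S\in N(\Z_2',\Z_1')$ satisfying \eqref{mono} and $\|T-S\|\le100\eps$.
\end{proposition}

\begin{proof}
(i) Let $\E=\{E_i\}$ be a partition in $\Z_1$. Take independent uniform signs $\sigma_i$ and put $s=\sum\sigma_iE_i$ and $D_i=\mathbb E(\sigma_it(s))$. Bessel's inequality, applied at each character of $\Z_2$, gives $\sum D_i^2\le I$. The operator $\sum D_iTE_i=\mathbb E(t(s)Ts)$ is within $\eps$ of $T$. By Lemma \ref{round} there are orthogonal projections $F_i\in\Z_2$ such that $S_\E=\sum F_iTE_i$ is within $5\eps$ of $T$.

These choices must be made coherent. For a projection $E\in\Z_1$ put $\pi_\E(E)=\sum_{E_i\le E}F_i$. If $\E$ refines a partition $\F$, the map $X\mapsto\sum_{E\in\F}\pi_\E(E)XE$ is a contraction fixing $S_\E$, so it moves $T$ by at most $10\eps$. Direct the partitions by refinement, and pass to a subnet along which $\pi_\E(E)$ has a w*-limit $\psi(E)\in\Z_2$ for every $E$. Then $\psi$ is positive and increasing, and for every partition $\F$,
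\[
\sum_{E\in\F}\psi(E)\le I,\qquad\Big\|T-\sum_{E\in\F}\psi(E)TE\Big\|\le10\eps .
\]
Put $\varphi(E)=\chi_{(3/4,1]}(\psi(E))$. As $\Z_2$ is abelian, $\varphi$ is increasing and $\varphi(E)\varphi(E^\perp)=0$. By Lemma \ref{round} again, the contraction $\Phi_\F(X)=\sum_{E\in\F}\varphi(E)XE$ moves $T$ by at most $50\eps$.

Let $S$ be a w*-cluster point of the net $\Phi_\F(T)$. If $\F$ refines $\{L,L^\perp\}$, then $\Phi_\F(T)L=\varphi(L)\Phi_\F(T)$. Hence $SL=\varphi(L)S$ for each projection $L\in\Z_1$, and $S$ is a semi-normalizer. Inequality \eqref{mono} follows from $\Phi_\F(T)x-y\Phi_\F(T)=\Phi_\F(Tx-yT)$.

(ii) Let $S_1$ be given by (i). By \eqref{mono}, $S_1^*$ satisfies the hypothesis with the same $\eps$. Apply (i) to $S_1^*$ and call the result $S^*$. By \eqref{mono} once more, the relations $S_1L=\varphi(L)S_1$ pass to $S$.
\end{proof}

To compare $\alpha$ with $\delta$ we use a flow argument in the spirit of Arveson's null set theorem \cite{arv1}.

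\begin{lemma}\label{flow}
Let $\B$ be a CSL algebra, and let $X,Y\in B(H_1,H_2)$ satisfy $\|Y^*BX\|\le\eps\|B\|$ for all $B\in\B$. Then $\|M^\perp X\|^2+\|MY\|^2\le6\eps$ for some $M\in\Lat\B$.
\end{lemma}

\begin{proof}
Let $\omega_1,\omega_2$ be states of $B(H_1)$ with finite rank densities, and put
\[
\Gamma(y)=\omega_1(X^*(I-y)X)+\omega_2(Y^*yY),\qquad v=\inf_{M\in\Lat\B}\Gamma(M).
\]
We claim that $v\le3\eps$. Write $\omega_1=\sum_k\langle\,\cdot\,\zeta_k,\zeta_k\rangle$ with finitely many orthogonal vectors $\zeta_k$, and let $\xi=X\sum\sigma_k\zeta_k$, where the $\sigma_k$ are independent uniform signs. Define $\eta$ in the same way from $Y$ and $\omega_2$, independently of $\xi$. Since $\sum\sigma_k\zeta_k$ is a unit vector, we always have $|\langle B\xi,\eta\rangle|\le\eps\|B\|$ for $B\in\B$.

Let $\F$ be a finite sublattice of $\Lat\B$ containing $0$ and $I$. Let $E_i$ be the atoms of the Boolean algebra it generates, and $M_i$ the least member of $\F$ above $E_i$. Put $a_i=\omega_1(X^*E_iX)$ and $b_j=\omega_2(Y^*E_jY)$. Consider the bipartite network with supplies $a_i$, demands $b_j$, and an edge of infinite capacity from $i$ to $j$ whenever $E_j\le M_i$. A finite cut which leaves a set $J$ of supply vertices on the side of the source has capacity at least $\Gamma(\vee_{i\in J}M_i)\ge v$. By the max-flow min-cut theorem there are $\mu_{ij}\ge0$, vanishing unless $E_j\le M_i$, with
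\[
\sum_j\mu_{ij}\le a_i,\qquad\sum_i\mu_{ij}\le b_j,\qquad\sum_{i,j}\mu_{ij}\ge v .
\]
Choose unit vectors $\xi_i,\eta_i\in E_iH_2$ with $E_i\xi=\|E_i\xi\|\xi_i$ and $E_i\eta=\|E_i\eta\|\eta_i$. The operator
\[
B_\F=\sum_{\mu_{ij}>0}\mu_{ij}(a_ib_j)^{-1/2}\langle\,\cdot\,,\xi_i\rangle\eta_j
\]
lies in $\Alg\F$, and is a contraction by the Cauchy--Schwarz inequality. From $\mathbb E\|E_i\xi\|^2=a_i$, $\mathbb E\|E_i\xi\|^4\le3a_i^2$ and H\"older's inequality we get $\mathbb E\|E_i\xi\|\ge(a_i/3)^{1/2}$, and similarly for $\eta$. Hence $\mathbb E\langle B_\F\xi,\eta\rangle\ge v/3$. One of the finitely many choices of signs therefore gives $\langle B_\F\xi,\eta\rangle\ge v/3$ for a cofinal family of $\F$. A w*-cluster point of these $B_\F$ is a contraction in $\B$, and the claim follows.

The function $\Gamma$ is affine in $(\omega_1,\omega_2)$, and affine and w*-continuous in $y$. By the minimax theorem there is $y$ in the w*-closed convex hull of $\Lat\B$ with
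\[
\|X^*(I-y)X\|+\|Y^*yY\|\le3\eps .
\]
Let $f,g$ be continuous functions vanishing on $[0,\frac12]$ and $[\frac12,1]$ respectively. If $y_0$ is a convex combination of members of $\Lat\B$, then $\chi_{(1/2,1]}(y_0)$ is a join of meets of these, and so $g(y_0)\B f(y_0)=0$. Taking strong limits, $g(y)\B f(y)=0$. Hence the projection $M\in\Lat\B$ onto the closed span of $\B\chi_{(1/2,1]}(y)H_2$ lies between $\chi_{(1/2,1]}(y)$ and $\chi_{[1/2,1]}(y)$. Thus $M\le2y$ and $M^\perp\le2(I-y)$, which proves the lemma.
\end{proof}

\begin{theorem}\label{csl}
If $\A$ and $\B$ are CSL algebras, then for every $T$,
\begin{align*}
\max\{\alpha(T),\alpha_d(T)\}&\le\dist(T,N(\B,\A))\le\alpha(T)+200\alpha_d(T)\\
&\le500\max\{\delta(T),\delta_d(T)\}^{1/2}.
\end{align*}
\end{theorem}

\begin{proof}
The first inequality is in Lemma \ref{basic}. Let $\Z_1=\A_d'$, $\Z_2=\B_d'$, $\eps>2\alpha_d(T)$ and $r>\alpha(T)$. Proposition \ref{abelian} gives $S\in N(\B_d,\A_d)$ with $\|T-S\|\le100\eps$ and $\alpha(S)<r$. As $SS^*$ commutes with $\Z_2$, we may put $F=G_r(S)^\perp$.

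Suppose that $L\in\Lat\A$ and $M\in\Lat\B$ satisfy $\|SL-MS\|\le r$, and write $SL=M'S$ with a projection $M'\in\Z_2$. Then $G=|M-M'|$ is a projection in $\Z_2$ with $\|GS\|\le r$. Therefore
\begin{equation}\label{cut}
FM'=FM,
\end{equation}
and so $(FS)L=M(FS)$. Every $L$ and every $M$ occurs in such a pair. Hence $FS\in N(\B,\A)$, and $\|T-FS\|\le100\eps+r$. This proves the second inequality.

Lemma \ref{flow} with $X=TL$ and $Y=TL^\perp$, together with its counterpart for $T^*$, gives $\alpha(T)^2\le6\delta(T)$. The diagonals are CSL algebras too, so $\alpha_d(T)^2\le6\delta_d(T)$. The third inequality follows.
\end{proof}

\noindent\textbf{Remarks (i)} The exponent $1/2$ cannot be increased, even for operators of norm one. Let $\A=\B$ be the diagonal $3\times3$ matrices and $T=E_{11}+t(E_{22}+E_{23})$, where $0<t<1/2$. Then $\|T\|=1$ and $\delta(T)\le t^2$. A normalizer has at most one nonzero entry in each row, so $\dist(T,N(\B,\A))\ge t$.

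\smallskip
\noindent\textbf{(ii)} The diagonals cannot be ignored. Let $\A=\B$ be the nest algebra of the subspaces $z^nH^2$, $n\in\mathbb Z$, of $L^2(\mathbb T)$. For small $t>0$ let $T$ be multiplication by $f(z)=\exp\big(it\log\frac{1+z}{1-z}\big)$. Since $e^{-\pi t/2}\le|f|\le e^{\pi t/2}$ on the disc, we have $T,T^{-1}\in\A$ and $\|T^*-T^{-1}\|\lesssim t$. Hence $\alpha(T)+\delta(T)\lesssim t$.

Suppose that a normalizer $S$ satisfies $\|S-T\|<1$. In the basis $\{z^n\}$ it has at most one nonzero entry in each row, and its diagonal entries are nonzero because $f(0)=1$. So $S$ is diagonal. Averaging its conjugates by powers of the shift, we obtain a scalar $c$ with $\|f-c\|_\infty<1$. This is impossible, since $f$ maps $(-1,1)$ onto the unit circle. Thus $\dist(T,N(\B,\A))\ge1$.

\section{Normalizers of von Neumann algebras}

Throughout this section $\A$ and $\B$ are von Neumann algebras, with centres $\Z_1$ and $\Z_2$. We first treat operators which intertwine the centres and have about the same norm on every central summand.

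\begin{lemma}\label{homog}
Let $T\in N(\Z_2',\Z_1')$ be a contraction such that $\|TE\|>1/2$ and $\|FT\|>1/2$ for all nonzero projections $E\in\Z_1$ and $F\in\Z_2$. Then $\dist(T,N(\B,\A))\lesssim\alpha(T)$.
\end{lemma}

\begin{proof}
Let $\eps>\alpha(T)$. Since $0$ is a normalizer, we may assume that $\eps$ is below a suitable absolute constant. By \eqref{square} there is a selfadjoint $a\in\A$ with $\|T^*T-a\|\lesssim\eps$; in particular $\|T^*T-a\|<1/8$. Let $p=\chi_{(1/8,\infty)}(a)$, let $b=(ap)^{-1/2}$ computed in $p\A p$, and put $V=Tb$. Since $\|b\|^2\le8$ and $b$ commutes with $\Lat\A$, both $\|V^*V-p\|$ and $\alpha(V)$ are $O(\eps)$. Proposition \ref{corner} gives a normalizer $W$ with $W^*W=p$ and $\|W-V\|\lesssim\eps$. Put $q=WW^*\in\B$.

Both $p$ and $q$ have central support $I$. Indeed, if a projection $E\in\Z_1$ satisfies $Ep=0$, then $\|TE\|^2\le1/4$, and so $E=0$. If a projection $F\in\Z_2$ satisfies $Fq=0$, write $FT=TE$ with a projection $E\in\Z_1$. Then $FV=VE$, so $\|pE\|=\|WE-FW\|\lesssim\eps$. Hence $pE=0$, which gives $E=0$, $FT=0$ and finally $F=0$.

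As $W\A W^*=q\B q$, we have $W\A'W^*=\B'q$. By \eqref{ind} there is thus a *-isomorphism $\theta:\A'\to\B'$ with $Wx=\theta(x)W$ (compare \cite[Theorem 3.2]{ele}). Given $L\in\Lat\A$, choose $M\in\Lat\B$ with $\|TL-MT\|<\eps$. By \eqref{ind},
\[
\|\theta(L)-M\|=\|WL-MW\|\le\|(TL-MT)b\|+\|W-V\|\lesssim\eps .
\]
It follows that $\|TL-\theta(L)T\|\lesssim\eps$.

Now apply Corollary \ref{hyp} to the von Neumann algebra $\{x\oplus\theta(x):x\in\A'\}$ and the operator $\left(\begin{smallmatrix}0&0\\T&0\end{smallmatrix}\right)$ on $H_1\oplus H_2$. The lower left entry $S$ of an approximant satisfies $\|T-S\|\lesssim\eps$ and $Sx=\theta(x)S$ for all $x\in\A'$. By Lemma \ref{basic}(i), $S$ is a normalizer.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all von Neumann algebras $\A,\B$ and all $T\in B(H_1,H_2)$,
\[
\alpha(T)\le\dist(T,N(\B,\A))\le C\alpha(T).
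\]
\end{theorem}

\begin{proof}
By Lemma \ref{basic} and homogeneity, it suffices to show that $\alpha(T)<1$ implies $\dist(T,N(\B,\A))\lesssim1$.

Let $s\in\Z_1$ be a selfadjoint unitary, and choose a selfadjoint unitary $t\in\B'$ with $\|Ts-tT\|\le2$. Any unitary $v\in\B'$ has the form $e^{2\pi iy}$ for a positive contraction $y\in\B'$. If $x$ is given by Lemma \ref{basic}(iii), then $u=e^{2\pi ix}\in\A'$ satisfies $\|v^*Tu-T\|\le2\pi$, as one sees by differentiating $e^{-i\tau y}Te^{i\tau x}$ in $\tau$. Since $s$ commutes with $u$,
\[
\|Ts-vtv^*T\|=\|(v^*Tu)s-t(v^*Tu)\|\le2+4\pi<15 .
\]
By Dixmier's theorem, the norm-closed convex hull of the operators $vtv^*$ meets $\Z_2$. Thus $T$, and by symmetry $T^*$, satisfies the hypothesis of Proposition \ref{abelian} with $\eps=15$. We obtain $S\in N(\Z_2',\Z_1')$ with $\|T-S\|\le1500$ and, by \eqref{mono}, $\alpha(S)<1$.

Put $E_r=G_r(S^*)\in\Z_1$ and $F_r=G_r(S)\in\Z_2$. We have $SE_r=FS$ for some projection $F\in\Z_2$, and necessarily $F\le F_r$; so $SE_r=F_rSE_r$. By symmetry $F_rS=F_rSE_r$, and hence $SE_r=F_rS$. For $k\ge0$ let
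\[
e_k=E_{2^{k+1}}-E_{2^k},\qquad f_k=F_{2^{k+1}}-F_{2^k},\qquad S_k=Se_k=f_kS .
\]
Then $S=SE_1+\sum S_k$, the sum is finite, and $\|SE_1\|\le1$. Relative to the algebras $\A e_k$ and $\B f_k$ we have $\alpha(S_k)<1$, and $2^{-k-1}S_k$, if nonzero, satisfies the hypotheses of Lemma \ref{homog}. So there are $R_k\in N(\B f_k,\A e_k)$ with $\|S_k-R_k\|\lesssim1$. Since $\{e_k\}$ and $\{f_k\}$ are orthogonal families of central projections, $R=\sum R_k$ is a normalizer, and
\[
\|S-R\|\le1+\max_k\|S_k-R_k\|\lesssim1 .\qedhere
\]
\end{proof}

For the estimate in terms of $\delta$ all the scales of $T$ are needed, but their errors form a geometric series.

\begin{theorem}\label{root}
There is an absolute constant $C$ such that, for all von Neumann algebras $\A,\B$ and all $T\in B(H_1,H_2)$,
\[
\dist(T,N(\B,\A))\le C\delta(T)^{1/2}.
\]
\end{theorem}

\begin{proof}
Assume that $\delta(T)<1$ and let $L\in\Lat\A$. By homogeneity, symmetry and Theorem \ref{main}, it suffices to find $M\in\Lat\B$ with $\|TL-MT\|\lesssim1$.

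Choose a selfadjoint $a\in\A$ with $\|T^*T-a\|\le1$. Put $p_k=\chi_{(4^k,\infty)}(a)$, $b_k=(ap_k)^{-1/2}\in p_k\A p_k$ and $V_k=Tb_k$. Since $\|b_k\|\le2^{-k}$, both $\|V_k^*V_k-p_k\|$ and $\delta(V_k)$ are at most $4^{-k}$. By Proposition \ref{corner}, there are absolute constants $c,m$ and normalizers $W_k$, $k\ge m$, with
\[
W_k^*W_k=p_k,\qquad\|W_k-V_k\|\le c4^{-k}<1/2 .
\]
For $j\ge k\ge m$ we have $V_j=V_kp_j$, and so $\|W_j-W_kp_j\|\le2c4^{-k}<1$.

Let $z_k$ be the central support of $W_kW_k^*$ in $\B$; it vanishes for large $k$. By \eqref{ind}, $\|yz_k\|=\|yW_k\|$ for $y\in\B'$. In particular $\|z_k^\perp z_j\|=\|z_k^\perp(W_j-W_kp_j)\|<1$ for $j\ge k$, so the $z_k$ decrease. Choose $M_k\in\Lat\B$ with $W_kL=M_kW_k$. As $W_kp_j$ also intertwines $L$ and $M_k$,
\[
\|(M_j-M_k)z_j\|=\|W_jL-M_kW_j\|\le2c4^{-k}\qquad(j\ge k).
\]
The projection $M=\sum_{j\ge m}M_j(z_j-z_{j+1})\in\B'$ therefore satisfies
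\[
\|W_kL-MW_k\|=\|(M_k-M)z_k\|\le2c4^{-k},
\]
whence $\|V_kL-MV_k\|\le3c4^{-k}$.

Finally, $T=Tp_m^\perp+\sum_{k\ge m}V_ka_k$, where $a_k=(a(p_k-p_{k+1}))^{1/2}$ commutes with $L$ and has norm at most $2^{k+1}$. Consequently
\[
\|TL-MT\|\le(4^m+1)^{1/2}+\sum_{k\ge m}6c\,2^{-k}\lesssim1 .\qedhere
\]
\end{proof}

\section{Convex sets and normalizing spaces}

So far different operators may have been approximated from different linear pieces of $N(\B,\A)$. We now show that one piece is enough for a whole absolutely convex set, such as the unit ball of a linear space of approximate normalizers.

\begin{theorem}\label{convex}
There is an absolute constant $C$ with the following property. Let $\A,\B$ be two von Neumann algebras or two CSL algebras, and let $\V\subseteq B(H_1,H_2)$ be bounded and absolutely convex. Then there is a reflexive normalizing space $\U\subseteq N(\B,\A)$ such that
\[
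\sup_{T\in\V}\dist(T,\U)\le C\sup_{T\in\V}\dist(T,N(\B,\A)).
\]
\end{theorem}

\begin{proof}
A w*-closed normalizing space is reflexive \cite[Theorem 2.4]{kt}. If the right hand side vanishes, the linear span of $\V$ consists of normalizers, and so it lies in a w*-closed normalizing space of normalizers by \cite[Proposition 5.10]{kt}. Otherwise we rescale so that the supremum on the right is $1/2$.

\smallskip
\emph{Von Neumann algebras.} For each element of $\V$ choose a normalizer at distance less than $1$, and let $\W$ be the set so obtained. Then $\W$ is bounded, and $\alpha(T+\lambda S)<4$ for $S,T\in\W$ and $|\lambda|\le1$. Fix $L\in\Lat\A$. We claim that a single $M\in\Lat\B$ satisfies
\begin{equation}\label{joint}
\|SL-MS\|\le32\qquad(S\in\W).
\end{equation}

Let $F_0$ be a central projection of $\B$ with $r=\sup_{S\in\W}\|F_0S\|>0$. Choose $T\in\W$ with $\|F_0T\|>r/2$. Let $q=\chi_{(r^2/4,\infty)}(F_0TT^*)\in\B$, and let $F$ be its central support, so that $0\ne F\le F_0$. Choose $M_F\in\Lat\B$ with $TL=M_FT$. Given $S\in\W$, put $Y=F(SL-M_FS)$ and $X_\lambda=F(T+\lambda S)$.

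Let $B\in M_n(\B)$ be a contraction, and let the other operators act diagonally. By \eqref{comm}, $\|[X_\lambda^*BX_\lambda,L]\|\le16r$ for $|\lambda|=1$. Since
\[
\frac14\sum_{\lambda^4=1}\lambda[X_\lambda^*BX_\lambda,L]=[S^*FBT,L]=-Y^*BT,
\]
we get $\|Y^*BT\|\le16r$. There are partial isometries $v_j\in\B$ with $v_j^*v_j\le q$ and $\sum v_jv_j^*=F$. Take for $B$ a matrix whose only nonzero row consists of finitely many of them. As $v_jTT^*v_j^*\ge(r^2/4)v_jv_j^*$, we obtain in the limit $(r/2)\|Y\|\le16r$. Thus $\|F(SL-M_FS)\|\le32$ for all $S\in\W$.

Take a maximal orthogonal family of nonzero central projections $F$ for which such an $M_F$ exists. By the above, the complement of its sum annihilates $\W$. Put $M=\sum FM_F$. For $S\in\W$, the operator $Z=SL-MS$ lies in $\B'S$, so $ZZ^*$ commutes with the centre of $\B$. Hence $\|Z\|=\sup_F\|FZ\|$, which proves \eqref{joint}. By symmetry, for each $M$ there is an $L$ satisfying \eqref{joint}.

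Let $K=\ell^2(\W)$. The algebras $\A\bar\otimes B(K)$ and $\B\bar\otimes B(K)$ have lattices $(\Lat\A)\otimes I$ and $(\Lat\B)\otimes I$. Relative to them, the diagonal operator $\widehat T=\bigoplus_{S\in\W}S$ has $\alpha(\widehat T)\le32$. By Theorem \ref{main} there is a normalizer $R$ with $\|R-\widehat T\|\lesssim1$; if $\A'$ and $\B'$ are abelian, Theorem \ref{csl} suffices. Let $\U$ consist of all $X$ such that $XL=MX$ whenever $L\in\Lat\A$, $M\in\Lat\B$ and $R(L\otimes I)=(M\otimes I)R$. This is a w*-closed normalizing $(\B,\A)$-bimodule. It lies in $N(\B,\A)$ by Lemma \ref{basic}(i), and it contains the diagonal entries of $R$, so it has the required property.

\smallskip
\emph{CSL algebras.} Apply the first part to the diagonals, and call the resulting space $\U_0$. For each element of $\V$ choose an element of $\U_0$ at distance $O(1)$, and now let $\W$ be this set. There is an absolute constant $c$ with $\alpha(T+\lambda S)<c$ for $S,T\in\W$ and $|\lambda|\le1$. Fix $L\in\Lat\A$. By the construction of $\U_0$ there is a projection $M'\in\B_d'$ with $XL=M'X$ for all $X\in\U_0$. Put $\mathcal J=(M')^\perp\B M'$.

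Given $S,T\in\W$, let $F_\lambda=G_c(T+\lambda S)^\perp\in\B_d'$ for $\lambda=-1,0,1$. As in \eqref{cut}, $F_\lambda M'=F_\lambda M$ for some $M\in\Lat\B$, and so $F_\lambda\mathcal JF_\lambda=0$. A projection $G\in\B_d'$ orthogonal to two of the $F_\lambda$ satisfies $\|GS\|,\|GT\|\le2c$, so it is orthogonal to $E=G_{2c}(S)^\perp\vee G_{2c}(T)^\perp$. Thus, in the Boolean algebra generated by $E$ and the $F_\lambda$, each atom under $E$ lies under at least two of the three $F_\lambda$. Any two such atoms lie under a common $F_\lambda$, and therefore $E\mathcal JE=0$.

It follows that $Q=\vee_{T\in\W}G_{2c}(T)^\perp$ satisfies $Q\mathcal JQ=0$. Hence $L^\perp X^*Q\B QXL=0$ for $X\in\U_0$. As $Q$ does not depend on $L$, we conclude that $Q\U_0\subseteq SN(\B,\A)$; also $\|Q^\perp T\|\le2c$ for $T\in\W$. Symmetrically, there is a projection $P\in\A_d'$ with $(\U_0P)^*\subseteq SN(\A,\B)$ and $\|TP^\perp\|\le2c$ for $T\in\W$. The space $\U=Q\U_0P=Q\U_0\cap\U_0P$ is w*-closed and normalizing, it lies in $N(\B,\A)$, and $\dist(T,\U)\le4c$ for $T\in\W$.
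\end{proof}

\section{Semi-normalizers and other reflexive algebras}

The exact theorem of \cite{kt} covers semi-normalizers and all reflexive algebras. We end by showing that the distance estimates do not.

For von Neumann algebras with abelian commutants, Proposition \ref{abelian}(i) does give the one-sided estimate
\[
\dist(T,SN(\B,\A))\le100\sup_{L\in\Lat\A}\ \inf_{M\in\Lat\B}\|TL-MT\|.
\]
On the other hand, near inclusions which cannot be implemented by unitaries close to $I$ were constructed in \cite{o3} from free groups. For operators which are not unitary, matrix algebras already provide an obstruction.

\begin{proposition}
For each $n\ge2$ there are von Neumann algebras $\A,\B$ on finite dimensional spaces and a contraction $T$ such that
\[
\sup_{L\in\Lat\A}\ \inf_{M\in\Lat\B}\|TL-MT\|\le n^{-1/2},\qquad\dist(T^*BT,\A)\le\|B\|/n\quad(B\in\B),
\]
while $\dist(T,SN(\B,\A))=(1-1/n)^{1/2}$.
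\end{proposition}

\begin{proof}
Let $K\subseteq\mathbb C^n$ consist of the vectors whose coordinates sum to zero, and let $\xi_i$ be the projection of the basis vector $e_i$ onto $K$. Let $\A$ be the diagonal matrices, let $\B=I\otimes M_n$ act on $K\otimes\mathbb C^n$, and put $Te_i=\xi_i\otimes e_i$. Then $\|T\|=\|\xi_i\|=(1-1/n)^{1/2}$. For $B\in M_n$ we have $T^*(I\otimes B)T=\operatorname{diag}(B)-B/n$, which gives the second estimate.

Let $L$ be the projection onto the coordinates in a set $J$. Passing to complements, we may assume that $|J|\ge n/2$. Let $M$ project $K$ onto $K\cap L\mathbb C^n$. Then $M\xi_i=0$ for $i\notin J$, while $\|\xi_i-M\xi_i\|^2=1/|J|-1/n\le1/n$ for $i\in J$. The columns of $TL-(M\otimes I)T$ are orthogonal, so the first estimate follows.

If $S$ is a semi-normalizer, the $n$ subspaces $\B Se_i$ are mutually orthogonal and have the form $K_i\otimes\mathbb C^n$. Since $\dim K=n-1$, some $Se_i$ vanishes. Hence $\|T-S\|\ge\|T\|$.
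\end{proof}

For general reflexive algebras the set of normalizers can collapse under a small perturbation. For $0<t<\pi/2$, let $\A_t$ be the algebra of operators on $\mathbb C^2$ leaving invariant the lines through $(1,0)$ and $(\cos t,\sin t)$. It is reflexive, and its diagonal is $\mathbb CI$. A nonzero element of $N(\A_s,\A_t)$ is therefore a multiple of a unitary carrying one pair of lines onto the other, which forces $s=t$. Thus $\dist(I,N(\A_s,\A_t))=1$ whenever $s\ne t$, although $\alpha_d(I)=\delta_d(I)=0$ and both $\alpha(I)$ and $\delta(I)$ tend to zero as $s\to t$.

\end{document}
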